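# Compactness and degree for the prescribed Q-curvature equation with sign-changing curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ndiaye computed the Leray–Schauder degree of the resonant prescribed Q-curvature equation when the prescribed function $K$ is positive and a reduced functional is Morse. We remove the Morse assumption and allow $K$ to change sign. The main new ingredient is an a priori bound on the volume of solutions, proved without a maximum principle. If the GJMS operator is nonnegative with kernel $\mathbb R$, the bound holds for every sign-changing $K$ having $0$ as a regular value. We deduce the exact bubbling rate, compactness, and the resonant and nonresonant degrees in every even dimension $n\ge4$.

## 1. Introduction

Let $(M,g)$ be a closed connected manifold of even dimension $n\geq4$. Let $P=(-\Delta)^{n/2}+\cdots$ be its critical GJMS operator and $Q$ its Q-curvature. We assume throughout that $\ker P=\mathbb R$. Put $\Lambda=(n-1)!\,|S^n|$ and $\kappa=\int Q$. Fix a smooth function $q$ with $\int q=1$, and consider
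$$Pu+\rho\Lambda q=Ke^{nu},\qquad \rho>0. \tag{$E_\rho$}$$
When $\kappa>0$, $q=Q/\kappa$ and $\rho=\kappa/\Lambda$, this says that $e^{2u}g$ has Q-curvature $K$. The equation is *resonant* when $\rho$ is an integer.

### Previous results

For $K>0$, the nonresonant theory is due to Djadli–Malchiodi [DM], Ndiaye [N1] and Malchiodi [Mal]. At resonance, Ndiaye [N2] gave the bubbling rate, compactness under condition (ND) below, and the degree under an additional Morse assumption. The recent four-dimensional degree formulas of Ahmedou–Ndiaye [AN] and, with conical points, Ahmedou–Wu–Zhang [AWZ] also assume positivity and the Morse condition.

For sign-changing $K$, Martinazzi [Mar] proved concentration-compactness *assuming* that the volumes $\int e^{nu}$ are bounded. Chen–Ma–Xu [CMX] obtained existence on the round sphere by a flow, under Morse-type conditions and $\int K>0$.

On surfaces, De Marchis–López-Soriano–Ruiz [DLR], following W. Chen and C. Li [CLi], proved nonresonant compactness when $0$ is a regular value of $K$. They use Kato's inequality and moving planes, which are not available for $P$. To my knowledge, no corresponding a priori bound or degree formula was known for $n\ge4$.

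### Hypotheses and notation

Write $M^\pm=\{\pm K>0\}$. A smooth function $K$ with $M^+\neq\emptyset$ is **admissible** if:

- **(K1)** $\nabla K\ne0$ on $\{K=0\}$.
- **(K2)** Every $v\in H^{n/2}(M)$ with $Pv\ge0$ in $M^+$, $Pv\le0$ in $M^-$ and $\langle Pv,v\rangle\le0$ is constant.

Condition (K2) holds in each of the following cases.

1. $K>0$, with no sign condition on $P$. This is the setting of [N2].
2. $P\ge0$, with no condition on $K$.
3. One of the sets $\{K\le0\}$, $\{K\ge0\}$ lies in a sufficiently small neighbourhood of a given finite set, with no sign condition on $P$.

The first two cases are immediate. The third is proved in Section 2.

Given an open set $N\supset\{K\le0\}$, a *weight* is a smooth function $h\ge\frac12$ with $h=1$ on $N$. If $K$ is admissible, so is $hK$.

Let $G$ be the symmetric Green function defined by
$$P_xG(x,y)=\Lambda(\delta_y-q),\qquad \int G(\cdot,y)\,q=0.$$
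Near the diagonal put $H=G+2\log d$, where $d$ is the Riemannian distance. Let $\mathrm{Conf}_m$ be the space of $m$-tuples $A=(a_1,\dots,a_m)$ of distinct points of $M^+$. Define
$$F(A)=\sum_i\Big(\tfrac2n\log K(a_i)+H(a_i,a_i)+\sum_{j\ne i}G(a_i,a_j)\Big),$$
$$f_i=\log K+nH(\cdot,a_i)+n\sum_{j\ne i}G(\cdot,a_j),\qquad \omega_i=e^{f_i(a_i)/n},$$
$$\ell_i=\Delta f_i(a_i)-\frac{n\,R_g(a_i)}{6(n-1)},\qquad L(A)=\sum_i\omega_i^2\ell_i .$$
Then $\nabla_{a_i}F=\frac2n\nabla f_i(a_i)$. At critical points of $F$, the function $L$ is a positive multiple of the function $\mathcal L_K$ of [N2]. The coefficient of $R_g$ looks different because [N2] defines $H$ with a conformal normal distance.

Solutions of $(E_\rho)$ correspond bijectively, by $w=u-\int uq$, to fixed points of
$$\mathcal T_\rho(w)=\rho\,\frac{G(Ke^{nw})}{Z(w)},\qquad Z(w)=\int Ke^{nw},$$
in $\Omega=\{w\in C(M):Z(w)>0\}$. When the fixed point set is compact, we put $\deg(\rho)=\deg(I-\mathcal T_\rho,\mathcal O,0)$. Here $\mathcal O$ is any bounded open neighbourhood of that set with $\inf_{\mathcal O}Z>0$.

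### Results

In all the statements, $K$ is admissible.

**Theorem A (volume bound).** Given $N$ and $C_0$, there is $C$ with the following property. If $h$ is a weight, $|f|\le C_0$, and $u$ is a smooth solution of $Pu+f=hKe^{nu}$, then
$$\int_M(1+h|K|)\,e^{nu}\le C .$$

**Theorem B (bubbling rate).** Let $h_l\to1$ in $C^\infty$ be weights, let $\rho_l\to\rho>0$, and let $u_l$ solve $(E_{\rho_l})$ with $K_l=h_lK$ in place of $K$. Along a subsequence, either $u_l$ converges in $C^\infty$, or $\rho=m\in\mathbb N$ and
$$K_le^{nu_l}\rightharpoonup\Lambda\sum_{i=1}^m\delta_{a_i}$$
for a critical point $A\in\mathrm{Conf}_m$ of $F$.

In the second case, let $a_{i,l}$ be a maximum point of $u_l$ near $a_i$, and put
$$\varepsilon_{i,l}=2\big((n-1)!/K_l(a_{i,l})\big)^{1/n}e^{-u_l(a_{i,l})}.$$
Then there are $\varepsilon_l\to0$ such that $\varepsilon_{i,l}/\varepsilon_l\to\omega_i$, $\ \nabla F_{K_l}(a_{1,l},\dots,a_{m,l})=o(\varepsilon_l)$, and
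$$\rho_l-m=\frac{L(A)+o(1)}{n(n-2)}\,\varepsilon_l^2 .$$

**Theorem C (degree).** Let $\chi=\chi(M^+)$, and put $d_k=\frac1{k!}\prod_{j=1}^k(j-\chi)$, with $d_0=1$.

(i) If $k<\rho<k+1$ for an integer $k\ge0$, the solution set of $(E_\rho)$ is compact in $C^\infty$ and $\deg(\rho)=d_k$.

(ii) Let $\rho=m\in\mathbb N$. The critical set of $F$ in $\mathrm{Conf}_m$ is compact. Assume that
$$L\ne0\ \text{ at every critical point of }F. \tag{ND}$$
Let $I_\pm$ be the Poincaré–Hopf index of $\nabla F$ around the compact set $\{\nabla F=0,\ \pm L>0\}$. Then the solution set of $(E_m)$ is compact in $C^\infty$, and
$$\deg(m)=d_{m-1}+\frac{(-1)^m}{m!}I_-=d_m-\frac{(-1)^m}{m!}I_+ .$$

The critical points of $F$ may be degenerate or non-isolated. If $K>0$ and $F$ is Morse, then $I_-=\sum_{L(A)<0}(-1)^{\mathrm{Morse}(A)}$, and (ii) is the formula of [N2, Theorem 1.5]. That formula carries an overall factor $(-1)^{\bar m}$, where $\bar m$ is the number of negative eigenvalues of $P$. This factor is the degree of $|P|^{-1}P$, which converts our fixed point orientation into the gradient orientation; compare [AN, AWZ].

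**Corollary.** Let $\kappa>0$. An admissible $K$ is the Q-curvature of a conformal metric in each of the following cases:

- $k<\kappa/\Lambda<k+1$ and $\chi(M^+)\notin\{1,\dots,k\}$;
- $\kappa=m\Lambda$, condition (ND) holds, and $I_-\ne(-1)^{m-1}m!\,d_{m-1}$.

The round sphere with constant $K$ shows that (ND) cannot be omitted. Condition (K2) is a restriction only when $K$ changes sign and $P$ has a negative eigenvalue. I do not know whether it can be removed in that case.

We compute the degree by crossing the resonant values, a strategy due to Y. Y. Li [Li] and C.-C. Chen and C.-S. Lin [CL]. No result of [N2] is used.

## 2. The Green function

We identify densities with measures, and write $\|\nu\|_{-}^2=\langle(1-\Delta)^{-n/2}\nu,\nu\rangle$.

**Lemma 1.**

(a) $G=\Lambda(1-\Delta)^{-n/2}+G'$, where $G'$ is a pseudodifferential operator of order $-n-1$. In particular, $G'$ has a $C^{1/2}$ kernel.

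(b) $H$ extends to a $C^2$ function near the diagonal.

(c) For a smooth vector field $X$, the kernel $k_X=(X_x+X_y)G(x,y)$ satisfies
$$|k_X|\le C,\qquad |\nabla k_X|\le C/d,\qquad \Big|\iint k_X\,d\nu\,d\nu\Big|\le C\|\nu\|_-^2\quad\text{for smooth }\nu.$$
If $X=z\cdot\partial_z$ in normal coordinates at $a$, then $k_X\to-2$ at $(a,a)$.

(d) If $\|\nu_l\|_-=1$, $\limsup\langle G\nu_l,\nu_l\rangle\le0$ and $\nu_l\rightharpoonup\nu$ in $H^{-n/2}$, then $\nu\ne0$ and $\langle G\nu,\nu\rangle\le0$.

*Proof.* (a) The operator $G/\Lambda$ is a parametrix of $P$.

(b) This is known, and we recall the reason. The parametrix expansion gives
$$G(\exp_yz,y)=-2\log|z|+E_1(y,z)+E_2(y,z)+\text{a }C^2\text{ function}.$$
Here $E_j$ is smooth in $y$. In $z$, it is a homogeneous function of degree $j$ plus $\log|z|$ times a homogeneous polynomial of degree $j$.

Apply $P$ and compare degrees. First, $\Delta_z^{n/2}E_1=0$, so $E_1$ is a polynomial. Next, $\Delta_z^{n/2}E_2$ is linear in the curvature at $y$ and $O(n)$-equivariant. Hence $E_2$ is a polynomial plus $(\alpha\,\mathrm{Ric}(z,z)+\alpha'R_g|z|^2)\log|z|$.

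A conformal change of metric, with $q\,dV$ kept fixed, does not change $G$. The resulting change of normal coordinates creates no new logarithmic term from $\log|z|$. Since we can arrange $\mathrm{Ric}(y)=0$ by such a change, the logarithmic part of $E_2$ vanishes.

(c) Near the diagonal, $(X_x+X_y)d^2$ is smooth and equals $2\langle\nabla_vX,v\rangle+O(d^3)$, where $v=\exp_y^{-1}x$. With (b), this gives the pointwise statements. Moreover, $k_X$ is the kernel of $[X,G]-G\circ\operatorname{div}X$, which has order $-n$.

(d) By compactness, $\langle G'\nu_l,\nu_l\rangle\to\langle G'\nu,\nu\rangle$. Thus $\Lambda+\langle G'\nu,\nu\rangle\le0$, while $\|\nu\|_-\le1$. ∎

To prove case 3 of (K2), suppose that it fails for neighbourhoods shrinking to a finite set. Apply (d) to the normalized distributions $Pv_l$. We obtain $\nu\neq0$ in $H^{-n/2}$, with $\langle\nu,1\rangle=0$, which has one sign off the finite set. Finite sets have zero $H^{n/2}$-capacity, so $\nu$ has one sign on $M$. This is a contradiction.

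Now let $Pu+f=hKe^{nu}$ and $\mu=\Lambda^{-1}hKe^{nu}$. Then
$$u=c+G\mu+v,\qquad c\in\mathbb R,\quad v=-Gf/\Lambda,\quad \|v\|_{C^1}\le C\|f\|_\infty .$$
Integrating $\operatorname{div}(hKe^{nu}X)$ and using the symmetry of $G$ gives the Kazdan–Warner–Pohozaev identity
$$\frac1\Lambda\int X(hK)\,e^{nu}+\int(\operatorname{div}X+nXv)\,d\mu+\frac n2\iint k_X\,d\mu\,d\mu=0. \tag{1}$$

## 3. Proof of Theorem A

Put $T=|\mu|(M)$ and $V=\int e^{nu}$. Integrating the equation gives $|\mu(M)|\le C$.

Take $X=\psi\nabla K$, where $\psi\ge0$ is supported in $N$ and equals $1$ near $\{K=0\}$. Then $X(hK)=\psi|\nabla K|^2$. Away from $\{K=0\}$, the volume is controlled by $T$. So (1) and (K1) give
$$V\le CT+C\Big|\iint k_X\,d\mu\,d\mu\Big|\le C(T+T^2). \tag{2}$$
It therefore suffices to bound $T$. Suppose that $T\to\infty$ along a sequence of triples $(u,h,f)$. We will show that a slight smoothing of $\mu$ has energy only $O(T\log T)$, and use this to improve (2).

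Put
$$\tau=T^{-20},\qquad \mu_\tau=e^{\tau\Delta}\mu,\qquad S=\|\mu_\tau\|_- .$$
The heat kernel is positive, has mass one, and is at most $Ct^{-n/2}e^{-d^2/(Ct)}$ for $t\le1$. In particular,
$$|\langle\mu_\tau-\mu,\varphi\rangle|\le C\sqrt\tau\,T\,\|\nabla\varphi\|_\infty . \tag{3}$$

**Step 1: $\langle G\mu_\tau,\mu_\tau\rangle\le CT\log T$.**

By Lemma 1(b), $-\Delta_xG=2(n-2)d^{-2}+O(1)$. The heat kernel bound gives $e^{t\Delta_x}(d^{-2})\le C/(t+d^2)$. Integrating $e^{t\Delta_x}(-\Delta_xG)$ over $0<t<2\tau$, we obtain
$$-C\tau\le G-e^{2\tau\Delta_x}G\le C\log(1+2\tau/d^2)\le C\sqrt\tau/d. \tag{4}$$

Put $u^0=c+G\mu=u+O(1)$ and $\hat u=e^{2\tau\Delta}u^0$. Jensen's inequality gives $e^{n\hat u}\le C\tau^{-n/2}V$. Hence, by (2),
$$\hat u\le C\log T. \tag{5}$$

If $x\in M^-$ and $y\in M^+$, then $d(x,y)\ge|K(x)|/C$. Use the upper bound of (4) against $\mu^+$ and the lower bound against $\mu^-$. This gives
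$$u^0(x)-\hat u(x)\le C\sqrt\tau\,T/|K(x)|\qquad(x\in M^-).$$
On $M^-$ we have $\mu^-=\Lambda^{-1}|K|e^{nu}$, and $u^0e^{nu}\ge-C$. Consequently
$$\int\hat u\,d\mu^-\ge-C-C\sqrt\tau\,TV\ge-C. \tag{6}$$

Next, $|e^{2\tau\Delta_x}G|\le C\log T$, so $|\hat u-c|\le CT\log T$. Since $\mu^-(M)\ge T/3$, estimates (5) and (6) imply $|c|\le CT\log T$. Thus
$$\langle e^{2\tau\Delta}G\mu,\mu\rangle=\int\hat u\,d\mu^+-\int\hat u\,d\mu^--c\,\mu(M)\le CT\log T .$$

Finally, $(1-\Delta)^{-n/2}$ commutes with the heat operator, and $G'$ has a $C^{1/2}$ kernel. So the left side differs from $\langle G\mu_\tau,\mu_\tau\rangle$ by $O(\tau^{1/4}T^2)=o(1)$.

**Step 2: $S^2\le CT\log T$.**

Otherwise, by Step 1, Lemma 1(d) applies to a subsequence of $\mu_\tau/S$. The limit $\nu$ is nonzero and satisfies $\langle G\nu,\nu\rangle\le0$ and $\langle\nu,1\rangle=0$. By (3), $\pm\nu\ge0$ in $M^\pm$. Since $PG\nu=\Lambda\nu$, the function $G\nu$ contradicts (K2).

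**Step 3: with $r=T^{-4}$,**
$$\iint_{d(x,y)<r}d|\mu|\,d|\mu|\le C(1+S^2). \tag{7}$$

Cover $M$ by balls $B_j$ of radius $r$ such that the balls $3B_j$ have bounded overlap. Put $t_j=|\mu|(2B_j)$. The left side of (7) is at most $\sum t_j^2$.

The indices for which $3B_j$ meets $\{K=0\}$ satisfy $\sum t_j\le CrV\le C$.

For each remaining index, $K$ has a constant sign $s_j$ on $3B_j$. Choose $\varphi_j\ge0$ supported in $3B_j$, equal to $1$ on $2B_j$, with $|\nabla^k\varphi_j|\le C_kr^{-k}$. Summing over these indices, put $\varphi=\sum s_jt_j\varphi_j$ and $t^2=\sum t_j^2$. Scale invariance of the top-order norm and bounded overlap give $\|\varphi\|_{H^{n/2}}\le Ct$. Also $\|\nabla\varphi\|_\infty\le Ct/r$. By (3),
$$t^2\le\langle\mu,\varphi\rangle\le C(S+\sqrt\tau\,T/r)\,t,$$
which proves (7).

**Step 4: $V\le CT\log T$.**

By Lemma 1(c),
$$|k_X(x,y)-k_X(x',y')|\le C\,\frac{d(x,x')+d(y,y')}{d(x,y)} .$$
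Therefore $|k_X-e^{\tau\Delta_x}e^{\tau\Delta_y}k_X|\le C\min(1,\sqrt\tau/d)$. Splitting at $d=r$, and using Lemma 1(c) and (7), we get
$$\Big|\iint k_X\,d\mu\,d\mu\Big|\le CS^2+C(1+S^2)+CT^2\sqrt\tau/r .$$
The claim follows from (2) and Step 2.

**Step 5: conclusion.**

By (3), $\int|K|\,d|\mu|=\int K\,d\mu\le C(S+1)$. Splitting $M$ at $|K|=T^{-1/4}$ gives
$$T\le CT^{-1/4}V+T^{1/4}\int|K|\,d|\mu|\le CT^{3/4}\log T .$$
This is impossible as $T\to\infty$. ∎

## 4. Concentration, and the degree for $\rho<1$

For a solution of $(E_\rho)$ we have $v=0$, $\mu(M)=\rho$, and $u=c+w$ with $w=G\mu$.

We use the Brezis–Merle estimate [BM] in the following form. If $|\nu|(M)\le s<\frac12$ and $1\le p<1/(2s)$, then Jensen's inequality gives
$$\int e^{pn|G\nu|}\le C\sup_y\int d(x,y)^{-2pns}\,dx\le C. \tag{8}$$

**Lemma 2.** Let $u_l$ be as in Theorem B, allowing also the limit $\rho=0$. Along a subsequence, one of the following holds.

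(a) $w_l$ converges in $C^\infty$. If $\rho>0$, so does $u_l$.

(b) $\rho=m\ge1$ is an integer, $c_l\to-\infty$, and $\mu_l\rightharpoonup\sum_{i=1}^m\delta_{a_i}$ with $A\in\mathrm{Conf}_m$. Moreover, $w_l$ is locally bounded away from the $a_i$.

*Proof.* By Theorem A, we may assume $|\mu_l|\rightharpoonup\sigma$, and $w_l$ is bounded in $L^1$. The volume bound and Jensen's inequality give $c_l\le C$.

Let $\Sigma$ be the finite set of points with $\sigma(\{x\})\ge\frac12$. Near any point outside $\Sigma$, (8) bounds $\mu_l$ in some $L^p$ with $p>1$. So $w_l$ is locally bounded outside $\Sigma$.

If $\Sigma=\emptyset$, then (a) follows from elliptic regularity and the identity $e^{nc_l}\int K_le^{nw_l}=\Lambda\rho_l$.

Suppose that $a\in\Sigma$. For small $\delta$, the volume bound gives
$$|\mu_l|(\{|K|<\delta\})\le C\delta, \tag{9}$$
so $K(a)\ne0$. If $K(a)<0$, then $w_l\le C$ near $a$, because $G$ is bounded below. This excludes an atom at $a$.

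Hence $K(a)>0$, and $\liminf w_l(x)\ge-\log d(x,a)-C$ near $a$. Fatou's lemma gives $\int e^{nw_l}\to\infty$, so $c_l\to-\infty$.

It follows that $\mu_l$ and $|\mu_l|$ both tend to $\sum\beta_i\delta_{a_i}$, with $\beta_i\geq\frac12$. In (1), take the radial field at $a_i$, cut off in a small ball. By Lemma 1(c), the limit is $n\beta_i-n\beta_i^2=0$. Thus $\beta_i=1$. ∎

Lemma 2 also applies to each $hK$. By homotopy invariance, $\deg(\rho)$ is defined and constant on each interval $(k,k+1)$. It is unchanged there when $K$ is multiplied by a weight.

**Lemma 3.** $\deg(\rho)=1$ for $0<\rho<1$.

*Proof.* The issue is that fixed points might approach $\{Z=0\}$ as $\rho\to0$.

Choose $\varphi\ge0$ compactly supported in $M^+$ and equal to $1$ on a ball. Choose $N$ disjoint from its support. Consider all solutions with prescribed function $e^{s\varphi}K$, where $s\ge0$ and $0<\rho\le\frac12$. Theorem A is uniform in $s$. So $w$ is bounded in $L^1$, and (9) holds, uniformly.

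Fix $\delta$ such that $\mu^+(\{K<\delta\})\le\frac14$. On $M^-$ we have $w\le C+G(\mu^+1_{\{K<\delta\}})$. Hence $\int_{M^-}e^{nw}\le C$ by (8). On the other hand, Jensen's inequality on the ball gives $\int_{M^+}e^{s\varphi}Ke^{nw}\ge e^s/C$.

For a large fixed $s$, we therefore have $Z\ge1$ at all these solutions, and also at $w=0$. By Lemma 2, the fixed points of $\mathcal T_\rho$ for $0\le\rho\le\frac12$ form a compact subset of $\Omega$. Since $\mathcal T_0=0$, the degree is $1$. ∎

## 5. Expansion near a sum of bubbles

### The Euclidean model

Let $\mathcal Y$ be the Banach space of functions on $\mathbb R^n$ with norm $\|b\|=\operatorname{ess\,sup}(1+|z|)^{n+3/2}|b(z)|$. Put $\mathcal Y_t=\{b\in\mathcal Y:\int b=t\}$. The potential
$$\Gamma b(z)=-2\int\log|z-z'|\,b(z')\,dz'$$
satisfies $|\Gamma b+2(\int b)\log(1+|z|)|+|\nabla\Gamma b|\le C\|b\|$. On $\mathcal Y_1$ define
$$\zeta(b)=\log\int e^{n\Gamma b},\qquad \mathcal E(b)=e^{n\Gamma b-\zeta(b)},\qquad \Phi(b)=b-\mathcal E(b).$$
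The map $\mathcal E:\mathcal Y_1\to\mathcal Y_1$ is smooth and compact, and $\mathcal E(b)\le C(1+|z|)^{-2n}$ on bounded sets.

For $p=(\xi,s)\in\mathbb R^n\times\mathbb R$, put
$$U_p(z)=\frac1{|S^n|}\Big(\frac{2e^s}{e^{2s}+|z-\xi|^2}\Big)^n .$$
Then $\Gamma U_p=-\log(e^{2s}+|z-\xi|^2)$. Thus $\Phi(U_p)=0$ and $\zeta(U_p)=\zeta(U_0)-ns$.

Generalized eigenfunctions of $D\mathcal E(U_0)$ with nonzero eigenvalue have the form $\psi U_0$ with $\psi$ bounded. Under stereographic projection, $D\mathcal E(U_0)$ acts on such $\psi$ as $n!\,P_{S^n}^{-1}$. Its nonzero eigenvalues are therefore
$$\frac{n!}{k(k+1)\cdots(k+n-1)},\qquad k\ge1 .$$
The eigenvalue $1$ is semisimple, with eigenspace spanned by the derivatives $\partial_pU_p|_{p=0}$. All the others lie in $(0,1)$.

Let $\Pi_p$ be the projection of $\mathcal Y_0$ onto the span of the $\partial_pU_p$, along $\{y:\int y\,\partial_p\log U_p=0\}$. By symmetry of $\Gamma$, we have $\Pi_pD\Phi(U_p)=0$. On $\ker\Pi_0$, the operator $D\Phi(U_0)$ is invertible and has Leray–Schauder index $+1$.

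For $b$ near $U_0$, define $p=p(b)$ by $\Pi_0(b-U_p)=0$. Taylor expansion at $U_p$ gives
$$\|b-U_p\|\le C\|\Phi(b)\|,\qquad \|\Pi_p\Phi(b)\|\le C\|\Phi(b)\|^2 . \tag{10}$$

### Transplanting to $M$

Let $A\in\mathrm{Conf}_m$, and fix $r$ small. Put $B_i=B_r(a_i)$ and $M_0=M\setminus\bigcup B_i$. Put $e_i(z)=\exp_{a_i}(\varepsilon_iz)$ on $D_i=\{|z|<r/\varepsilon_i\}$. Given $b_0\in L^\infty(M_0)$, profiles $b_1,\dots,b_m\in\mathcal Y_1$ and numbers $\beta_i$, set
$$\mu=b_0\,dV+\sum_i\beta_i\,(e_i)_*(b_i1_{D_i}\,dz). \tag{11}$$
Write the pull-back of $Ke^{nG\mu}dV$ by $e_i$ as $Z_i\,b_i'\,dz$, where $b_i'$ is a probability density supported in $D_i$.

Let $G_{ii}=H$, and $G_{ij}=G$ for $i\ne j$. Let $\mathrm{Rm}(z,z')$ denote $|z\wedge z'|^2$ times the sectional curvature of the plane $z\wedge z'$. With tensors evaluated at $a_i$ or $(a_i,a_j)$, define
$$\begin{aligned}W_i(z)={}&n(\beta_i-1)\Gamma b_i(z)+\varepsilon_i\nabla f_i\cdot z+n\sum_j\varepsilon_i\varepsilon_j\nabla_x\nabla_yG_{ij}\Big(z,\int z'b_j\,dz'\Big)\\&+\varepsilon_i^2\Big[\tfrac12\nabla^2f_i(z,z)-\tfrac16\mathrm{Ric}(z,z)+\tfrac n3\int\frac{\mathrm{Rm}(z,z')}{|z-z'|^2}\,b_i(z')\,dz'\Big].\end{aligned}$$

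**Lemma 4.** Consider a sequence of such data. Assume that $K$ converges in $C^\infty$ and that $A$ converges to a tuple of distinct points at which the limit of $K$ is positive. Assume also that
$$\bar\varepsilon:=\max_i\varepsilon_i\to0,\qquad \beta_i\to1,\qquad \|b_i\|\le C,\qquad \|b_0\|_\infty\le C\bar\varepsilon^{\,3}.$$
Put $\eta=\bar\varepsilon^{\,2}+\sum_j\big(|\beta_j-1|+\varepsilon_j|\nabla f_j(a_j)|\big)$. Then $G\mu$ is bounded on $M_0$, and
$$b_i'=\mathcal E(b_i)\Big(1+W_i-\int W_i\,\mathcal E(b_i)\Big)+o(\eta)\quad\text{in }\mathcal Y, \tag{12}$$
$$\log Z_i=n(2\beta_i-1)\log(1/\varepsilon_i)+f_i(a_i)+\zeta(b_i)+o(1). \tag{13}$$

*Proof.* The measure $\mu$ has bounded variation, and has bounded density outside the balls $B_{r/2}(a_j)$. This proves the first claim. Note also that $\int_{D_j^c}|b_j|\le C\varepsilon_j^{3/2}$.

In normal coordinates, the volume density is $J=1-\frac16\mathrm{Ric}(x,x)+O(|x|^3)$. The difference $d^2(x,y)-|x-y|^2$ is $O(|x\wedge y|^2)$, and equals $-\frac13\mathrm{Rm}(x,y)+O((|x|+|y|)^5)$. In particular,
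$$\mathcal D(x,y):=\log\frac{d^2(x,y)}{|x-y|^2}=O(|x||y|).$$
On $B_i\times B_i$ we have $G=-2\log|x-y|-\mathcal D+H$.

Thus, on $D_i$, the density $b_i'$ is proportional to $\exp(n\Gamma b_i+\Theta_i)$. Writing $x=e_i(z)$, the function $\Theta_i$ is the sum of $n(\beta_i-1)\Gamma b_i$ and the following five terms.

1. The term $\log(KJ)(x)-\log K(a_i)$.

2. The term $n\sum_j\beta_j\int_{D_j}[G_{ij}(x,e_jz')-G_{ij}(a_i,e_jz')]\,b_j\,dz'$. The bracket is $G_{ij}(x,a_j)-G_{ij}(a_i,a_j)$ plus a mixed difference. That difference is $O(\bar\varepsilon^{\,2}|z||z'|)$, and equals $\varepsilon_i\varepsilon_j\nabla_x\nabla_yG_{ij}(z,z')+o(\bar\varepsilon^{\,2})$ locally uniformly. Replacing $\beta_j\int_{D_j}b_j$ by $1$ costs $O\big((|\beta_j-1|+\bar\varepsilon^{\,3/2})\bar\varepsilon|z|\big)=o(\eta)|z|$.

3. The term $-n\beta_i\int_{D_i}\mathcal D(\varepsilon_iz,\varepsilon_iz')\,b_i\,dz'$. It is $O(\varepsilon_i^2|z|)$. By dominated convergence, it equals the $\mathrm{Rm}$ term of $W_i$ up to $o(\eta)$, locally uniformly.

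4. The tail $2n\beta_i\int_{D_i^c}\log(|z-z'|/|z'|)\,b_i\,dz'$, which is $O(\varepsilon_i^{5/2}|z|)$.

5. The term $nGb_0(x)-nGb_0(a_i)$, which is $O(\bar\varepsilon^{\,3})$.

Taylor expansion of $f_i$ and $J$ now shows that $(\Theta_i-W_i)/\eta\to0$ locally uniformly. We also have $|W_i|\le C\eta(1+|z|)^2$ on $\mathbb R^n$, and the same bound for $\Theta_i$ on $D_i$.

The five terms are bounded on $D_i$, so $e^{|\Theta_i|}\le C(1+|z|)^{1/4}$ there. Outside $D_i$ we have $1\le C\eta|z|^2$. Hence
$$\eta^{-1}\big(e^{\Theta_i}1_{D_i}-1-W_i\big)$$
tends to $0$ locally uniformly and is bounded by $C(1+|z|)^{9/4}$. Since $2n-\frac94>n+\frac32$ for $n\ge4$, its product with $\mathcal E(b_i)$ tends to $0$ in $\mathcal Y$. Normalizing gives (12).

Finally,
$$G\mu(a_i)=2\beta_i\log(1/\varepsilon_i)+\beta_i\Gamma b_i(0)+\sum_jG_{ij}(a_i,a_j)+o(1).$$
Together with the Jacobian factor $\varepsilon_i^n$, this gives (13). ∎

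**Lemma 5.** If $b_j=U_{p_j}$ with $p_j=(\xi_j,s_j)$ for all $j$, then
$$\int W_i\,\partial_\xi U_{p_i}=\varepsilon_i\nabla f_i(a_i)+\frac n2\sum_j\varepsilon_i\varepsilon_j\nabla^2_{ij}F(A)\,\xi_j,$$
$$\int W_i\,\partial_sU_{p_i}=-n(\beta_i-1)+\frac{\varepsilon_i^2e^{2s_i}\ell_i}{n-2}.$$

*Proof.* For a probability density proportional to $(1+|x|^2)^{-\alpha}$ on $\mathbb R^k$, the mean of $|x|^2$ is $k/(2\alpha-k-2)$. So $U_p$ has mean $\xi$ and covariance $e^{2s}I/(n-2)$. Also,
$$\int\Gamma U_p\,\partial_pU_p=\tfrac12\,\partial_p\!\int U_p\,\Gamma U_p=-\partial_ps .$$

Take two independent points with law $U_0$. Let $v$ be the unit direction of the line through them, and let $y\in v^\perp$ be the point of that line closest to the origin. The direction $v$ is uniformly distributed. Given $v$, the density of $y$ is proportional to
$$\iint\frac{|t-t'|^{n-1}\,dt\,dt'}{(1+|y|^2+t^2)^n(1+|y|^2+t'^2)^n}=C(1+|y|^2)^{-(3n-1)/2}.$$
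So the mean of $|y|^2$ is $\frac12$. Averaging $\mathrm{Rm}(\xi+e^sy,v)$ gives
$$\iint\frac{\mathrm{Rm}(z,z')}{|z-z'|^2}\,U_p(z)U_p(z')=\frac{\mathrm{Ric}(\xi,\xi)}n+\frac{e^{2s}R_g}{2n(n-1)} .$$

The pairing of the square bracket in $W_i$ with $\partial_pU_p$ is therefore the $p$-derivative of
$$\tfrac12\nabla^2f_i(\xi,\xi)+e^{2s}\Big(\frac{\Delta f_i}{2(n-2)}-\frac{R_g}{6(n-2)}+\frac{R_g}{12(n-1)}\Big)=\tfrac12\nabla^2f_i(\xi,\xi)+\frac{e^{2s}\ell_i}{2(n-2)} .$$
Here the double integral enters with coefficient $n/6$, by symmetry, and the terms $\mathrm{Ric}(\xi,\xi)$ cancel.

To conclude, use $\frac n2\nabla^2_{ij}F=\delta_{ij}\nabla^2f_i+n\nabla_x\nabla_yG_{ij}$. ∎

## 6. Proof of Theorem B

We use the classification theorem of Lin [Lin] and Wei–Xu [WX]. It states that if $(-\Delta)^{n/2}v=(n-1)!\,e^{nv}$ on $\mathbb R^n$, with $e^{nv}\in L^1$ and $v=o(|z|^2)$, then $e^{nv}=|S^n|\,U_p$ for some $p$.

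Assume case (b) of Lemma 2. Write $\mu_l$ in the form (11), with centres $a_{i,l}$, scales $\varepsilon_{i,l}$, and profiles $b_i$ supported in $D_i$. We suppress the index $l$. Then $\beta_i\to1$, $0\le b_i\le C$, and $b_i(0)\to U_0(0)$.

On $D_i$, the Green representation gives
$$\log\frac{b_i(z)}{b_i(0)}=-2n\beta_i\int\log\frac{|z-z'|}{|z'|}\,b_i(z')\,dz'+O(\varepsilon_i|z|). \tag{14}$$
The integral is uniformly Lipschitz in $z$. Its part over $|z'|>R$ is $O(|z|/R)$ when $|z|<R/2$. So a subsequence of $b_i$ converges locally uniformly to a solution of the limiting integral equation, with mass at most $1$.

The classification theorem applies to this limit. The limit attains its maximum $U_0(0)$ at $0$, so it is $U_0$. Since $\int U_0=1$, the convergence also holds in $L^1$.

Given $\delta>0$, choose $R$ such that $\int_{|z'|>R}b_i<\delta$ for large $l$. For $|z|>2R$, the integral in (14) is at least
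$$(1-\delta)\log\frac{|z|}{2R}-\delta\log(1+|z|)-C .$$
Taking $\delta$ small, and then evaluating at $|z|=r/(2\varepsilon_i)$, where $w$ is bounded, we obtain
$$b_i\le C(1+|z|)^{-2n+1/2},\qquad \|b_0\|_\infty\le Ce^{nc}\le C\varepsilon_i^{\,n-1/2}. \tag{15}$$
Hence $b_i\to U_0$ in $\mathcal Y$, and Lemma 4 applies.

Since $u$ is a solution, $b_i'=b_i$ and $e^{nc}Z_i=\Lambda\beta_i$. By (12), $\Phi(b_i)=O(\eta)$. By (10), $\Pi_{p(b_i)}\Phi(b_i)=O(\eta^2)$. Since all the $b_j$ tend to $U_0$, (12) and Lemma 5 give
$$\varepsilon_i\nabla f_i(a_i)=o(\eta),\qquad \beta_i-1=\frac{\varepsilon_i^2\ell_i}{n(n-2)}+o(\eta). \tag{16}$$
By the definition of $\eta$, this forces $\eta=O(\bar\varepsilon^{\,2})$.

By (13), the numbers $(2\beta_i-1)\log\varepsilon_i$ differ from each other by $O(1)$. Thus $\log\varepsilon_i\sim\log\bar\varepsilon$, and $(\beta_i-1)\log\varepsilon_i\to0$. Using (13) again, the numbers $\varepsilon_i/\omega_i$ are asymptotically equal. Let $\varepsilon_l$ be the first of them.

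The first relation in (16) now gives $\nabla F_{K_l}=o(\varepsilon_l)$ at the centres. Summing the second, and using $\rho_l=\sum\beta_i+\int b_0$, gives the rate. ∎

## 7. The index of the bubbling solutions

Let $A$ be a nondegenerate critical point of $F$ with $L(A)\ne0$. Put $\gamma_i=\omega_i^2\ell_i/(n(n-2))$, and let $\bar\gamma$ be the mean of the $\gamma_i$. For $\rho$ near $m$ with $(\rho-m)L(A)>0$, define $\varepsilon>0$ and the scales by
$$\rho=m+m\bar\gamma\,\varepsilon^2,\qquad \varepsilon_i=\omega_i\varepsilon .$$
Let $\pi$ be the orthogonal projection of $\mathbb R^m$ onto $\mathbb R^m_0=\{\theta:\sum\theta_i=0\}$.

We factor $\mathcal T_\rho$ through $\mathcal X=L^\infty(M_0)\times\mathbb R^m_0\times\mathcal Y_1^m$.

- For $w\in\Omega$, consider the measure $\rho Ke^{nw}/Z(w)$. Let $b_0$ be its density on $M_0$, let $\beta_i>0$ be its mass on $B_i$, and let $b_i$ be its normalized profile on $D_i$. Set $\mathsf S(w)=(b_0,\pi(\log\beta_i)_i,b_1,\dots,b_m)$.
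- For $(b_0,\theta,b)\in\mathcal X$, put $\beta_i=(\rho-\int b_0)\,e^{\theta_i}/\sum_je^{\theta_j}$. Set $\mathsf R(b_0,\theta,b)=G\mu$, with $\mu$ given by (11).

Then $\mathsf S$ is continuous, $\mathsf R$ is completely continuous, and $\mathsf{RS}=\mathcal T_\rho$.

Write $\theta=\varepsilon^2\sigma$. For a small fixed $\delta$, let
$$\mathcal U_A=\{\|b_0\|_\infty<\varepsilon^3,\ \ |\sigma-\pi\gamma|<\delta,\ \ \|b_i-U_0\|<\delta\ \text{ for all }i\}.$$

**Lemma 6.** As $\rho\to m$, every sequence of solutions concentrating at $A$ eventually lies in $\mathsf S^{-1}(\mathcal U_A)$. For small $\varepsilon$, the fixed point index of $\mathcal T_\rho$ on this set is
$$(-1)^m\,\operatorname{sgn}L(A)\,\operatorname{sgn}\det\nabla^2F(A).$$

*Proof.* By Theorem B, such a sequence has $(\rho_l-m)L(A)>0$ and $\varepsilon_{i,l}/\varepsilon_i\to1$. Since $A$ is nondegenerate, it also has $d(a_{i,l},a_i)=o(\varepsilon)$. By (15) and (16), in the present coordinates we therefore have
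$$b_i\to U_0,\qquad b_0=o(\varepsilon^3),\qquad \beta_i=1+\gamma_i\varepsilon^2+o(\varepsilon^2).$$
This proves the first claim.

*Expansion of the map.* On $\overline{\mathcal U_A}$ we have $\beta_i=1+\varepsilon^2(\bar\gamma+\sigma_i)+O(\varepsilon^3)$. By Lemma 4,
$$\log Z_i=n\log(1/\varepsilon)+\zeta(b_i)+o(1),\qquad Z(G\mu)=\sum_i Z_i+O(1).$$
So $\mathsf{SR}$ is defined and compact on $\overline{\mathcal U_A}$. Uniformly on this set,
$$(I-\mathsf{SR})(b_0,\theta,b)=\Big(b_0+O(\varepsilon^n),\ \ -\pi(\zeta(b_i))_i+o(1),\ \ \big(\Phi(b_i)-\varepsilon^2\Xi_i(\sigma,b)+o(\varepsilon^2)\big)_i\Big).$$
Here $\varepsilon^2\Xi_i=\mathcal E(b_i)\big(W_i-\int W_i\,\mathcal E(b_i)\big)$, with $\beta_i-1$ replaced by $\varepsilon^2(\bar\gamma+\sigma_i)$. The maps $\Xi_i$ are smooth, bounded and independent of $\varepsilon$.

*The model map.* Put $p_i=p(b_i)=(\xi_i,s_i)$ and $U_{\mathbf p}=(U_{p_1},\dots,U_{p_m})$. Define
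$$\Psi=\Big(b_0,\ \ -\pi(\zeta(b_i))_i,\ \ \big(\Phi(b_i)-\varepsilon^2\,\Pi_{p_i}\Xi_i(\sigma,U_{\mathbf p})\big)_i\Big).$$
Restrict its last two components to $b=U_{\mathbf p}$. By Lemma 5, up to positive factors and positive definite Gram matrices, they become
$$\psi(\sigma,s,\xi)=\Big(\pi s,\ \ (\bar\gamma+\sigma_i-\gamma_ie^{2s_i})_i,\ \ \big(-\textstyle\sum_j\omega_i\omega_j\nabla^2_{ij}F\,\xi_j\big)_i\Big).$$
The only zero of $\psi$ is $(\pi\gamma,0,0)$.

Let $\bar s$ be the mean of the $s_i$. In the variables $(\sigma,\pi s,\bar s)$, the first two components of $\psi$ have derivative
$$\begin{pmatrix}0&I&0\\ I&*&*\\0&*&-2\bar\gamma\end{pmatrix}$$
at this zero. Its determinant has sign $(-1)^m\operatorname{sgn}L(A)$. The determinant of the $\xi$-block has the sign of $\det\nabla^2F$, because $nm$ is even.

*The homotopy.* Consider zeros in $\overline{\mathcal U_A}$ of the linear homotopy between $I-\mathsf{SR}$ and $\Psi$, as $\varepsilon\to0$. They satisfy $b_0=o(\varepsilon^3)$ and $\Phi(b_i)=O(\varepsilon^2)$. By (10),
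$$b_i-U_{p_i}=O(\varepsilon^2),\qquad \Pi_{p_i}\Phi(b_i)=O(\varepsilon^4).$$
Applying $\Pi_{p_i}$ to the last component, and using the middle component, gives $\psi(\sigma,s,\xi)\to0$. Thus $\sigma\to\pi\gamma$ and $b_i\to U_0$. So the homotopy has no zero on $\partial\mathcal U_A$ for small $\varepsilon$.

*The degree of $\Psi$.* At a zero of $\Psi$ we have $\Phi(b_i)=\Pi_{p_i}\Phi(b_i)$, so (10) forces $b_i=U_{p_i}$. Hence $\Psi$ has exactly one zero.

Its derivative there is block triangular. The blocks are the identity in $b_0$, copies of $D\Phi(U_0)|_{\ker\Pi_0}$, and a finite-dimensional block whose determinant has the sign of $\det D\psi$. So $\deg(I-\mathsf{SR},\mathcal U_A,0)$ has the stated value.

By the commutativity property of the fixed point index [GD], the index of $\mathsf{SR}$ on $\mathcal U_A$ equals the index of $\mathsf{RS}$ on $\mathsf S^{-1}(\mathcal U_A)$. ∎

## 8. Proof of Theorem C

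**Lemma 7.** For weights $h$ near $1$ in $C^\infty$, the critical points of $F_{hK}$ lie in a fixed compact subset of $\mathrm{Conf}_m$. The total index of $\nabla F$ is $\chi(\chi-1)\cdots(\chi-m+1)$.

*Proof.* Put $F_0=F-\frac2n\sum\log K(a_i)$. For a smooth vector field $Y$ on $M$ with no zero on $\{K=0\}$, consider the field
$$\mathcal V^Y(A)=\Big(\frac{Y(a_i)}{K(a_i)}+\nabla_{a_i}F_0\Big)_i$$
on $\mathrm{Conf}_m$. The choice $Y=\frac2n(\nabla K+K\nabla\log h)$ gives $\nabla F_{hK}$.

Write $H_0(a)=H(a,a)$. At a zero of $\mathcal V^Y$, every vector field $X$ satisfies
$$\sum_i\Big(\frac{\langle X,Y\rangle}{K}+XH_0\Big)(a_i)+\sum_{i\ne j}k_X(a_i,a_j)=0 .$$
Taking $X=Y$ bounds $\sum|Y|^2(a_i)/K(a_i)$. So the points stay away from $\{K=0\}$.

Suppose that exactly $k\ge2$ of the points converge to the same point along a sequence of zeros. Taking for $X$ a cut-off radial field there gives $-2k(k-1)=0$ in the limit, which is absurd. Thus the zeros remain in a compact set when $Y$ ranges over a compact family. Applied to sequences $h_l\to1$, this proves the first claim.

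The closed manifold $\{K=0\}$, if nonempty, has odd dimension. It therefore carries a nowhere vanishing tangent field, which we extend to a field $Y'$ on $M$. The homotopy
$$Y_t=\tfrac2n(\cos t\,\nabla K+\sin t\,Y'),\qquad 0\le t\le\pi,$$
has no zero on $\{K=0\}$. So $\nabla F$ has the same total index as the gradient of $F_0-\frac2n\sum\log K(a_i)$.

This last function is proper and bounded below, and has compact critical set. By the Poincaré–Hopf theorem on a high sublevel set, the total index is $\chi(\mathrm{Conf}_m)$.

Removing a point from an even-dimensional manifold lowers its Euler characteristic by one. The Fadell–Neuwirth fibrations $\mathrm{Conf}_{j+1}\to\mathrm{Conf}_j$ [FN] now give the stated product. ∎

**Generic weights.** Call $K$ *generic* if $F$ is Morse and (ND) holds. For a suitable $N$, there are weights $h$ arbitrarily close to $1$ such that $hK$ is generic.

To see this, choose a compact neighbourhood of the critical set in $\mathrm{Conf}_m$. Choose $N$ so that $\overline N$ avoids all the points of its configurations. Finitely many functions supported off $\overline N$ have gradients spanning $\bigoplus_iT_{a_i}M$ at each of these configurations. By parametric transversality, a small linear combination of them, taken as $\log h$, makes $F_{hK}$ Morse.

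Next add $t\varphi$ to $\log h$. Here $\varphi$ is supported off $\overline N$ and satisfies $\varphi=0$, $\nabla\varphi=0$ and $\Delta\varphi>0$ at the finitely many points of the critical configurations. For small $t\ne0$, the critical points are unchanged and remain nondegenerate, and each value of $L$ is nonzero.

**Crossing $\rho=m$ for generic $K$.** By Theorem B, the solution set at $\rho=m$ is compact. Let $\mathcal O$ be a neighbourhood of it, as in the definition of $\deg(m)$.

Let $\rho\ne m$ be close to $m$. By Theorem B and Lemma 6, each fixed point lies in $\mathcal O$ or in some $\mathsf S^{-1}(\mathcal U_A)$ with $(\rho-m)L(A)>0$. Here we take one set for each unordered critical configuration. These groups of fixed points are disjoint, because those in $\mathsf S^{-1}(\mathcal U_A)$ concentrate at $A$.

Additivity of the index gives
$$\deg(m^\pm)=\deg(m)\pm\frac{(-1)^m}{m!}\,I_\pm , \tag{17}$$
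where $\deg(m^\pm)$ denotes the degree just above or just below $m$. By Lemma 7,
$$\deg(m^+)-\deg(m^-)=(-1)^m\binom{\chi}{m}=d_m-d_{m-1}. \tag{18}$$

**Proof of (i).** Compactness follows from Lemma 2. The nonresonant degree does not depend on the weight, so (18) holds for every admissible $K$ and every $m$. Lemma 3 and induction give $\deg(\rho)=d_k$ on $(k,k+1)$.

**Proof of (ii).** The critical set is compact by Lemma 7. Assume (ND), and apply Theorem B with $\rho_l=m$ and $h_l\to1$. Blow-up would force $L(A)=0$ at a critical point, so every such sequence of solutions has a convergent subsequence.

Hence the solution set is compact, and $\deg(m)$ is unchanged when $K$ is replaced by $hK$ with $h$ near $1$. By Lemma 7 and the continuity of $L$, the integers $I_\pm$ are also unchanged. Choose such a weight with $hK$ generic. Then (17) and (i) give the formula. ∎

The Corollary follows because a nonzero degree yields a solution.
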